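\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Um}{\Upsilon^{(m)}}
\newcommand{\hU}{\widehat{U}_T}

\begin{document}

\title{An elementary analysis of the decorrelated score test\\ in high-dimensional auto-regressive models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zheng and Raskutti proved that the decorrelated score statistic of an $M$-dimensional AR($p$) model with sub-Gaussian noise, observed for $T$ steps, is asymptotically chi-square. Their bound in Kolmogorov distance is of order $T^{-1/8}+\eta^{1/2}+M^{-c}$, where $\eta=(s\vee\rho)\log M/\sqrt T$ and $s,\rho$ are sparsity levels. We give a short, self-contained proof of this theorem and of its companion under the alternative hypothesis, with the same assumptions. Concentration is obtained by splitting each lagged product of the noise into two sums of independent terms. The Gaussian approximation is obtained from Taylor's formula and a telescoping sum. The proof needs no truncation, Hanson--Wright inequality, spectral density or martingale limit theorem, and it improves the bound to $T^{-1/4}+\eta+M^{-c}$.
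\end{abstract}

\section{Introduction}

A vector auto-regressive model describes how $M$ time series influence one another. With lag $p$ it reads
\begin{equation}\label{model}
X_{t+1}=\sum_{j=1}^pA(j)X_{t+1-j}+\epsilon_t ,
\end{equation}
and a nonzero entry of $A(j)\in\R^{M\times M}$ is an edge in the network of influences. When $M$ exceeds the sample size $T$, testing for a few edges requires removing the bias that comes from estimating all the others. The decorrelated score of Ning and Liu \cite{NL} is one way to do so.

Zheng and Raskutti \cite{ZR} analyzed this test for sub-Gaussian noise and bounded the distance from the statistic to its chi-square limit, uniformly over the parameters. Their proof has two long parts. The first is a concentration inequality for quadratic forms. It truncates the moving average representation, applies the Hanson--Wright inequality \cite{RV} with Toeplitz norm estimates, and then controls the discarded tails. The second is a martingale central limit theorem with a rate. It adapts the random projections of Grama and Haeusler \cite{GH} to make the quadratic variation deterministic, and estimates derivatives of a radial cutoff by a combinatorial chain rule. Eigenvalue bounds are taken from the spectral analysis in \cite{BM}.

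In this paper we prove Theorems 3.1 and 3.2 of \cite{ZR} without any of these tools. The simplifications are the following.
\begin{itemize}
\item Only products of two scalar linear processes need to concentrate. Each term in the expansion of such a product splits into two sums of independent variables, and Minkowski's inequality adds up the infinite series.
\item The score is compared directly with i.i.d.\ Gaussian steps, so its quadratic variation is never modified. The cost of the mismatch in variance telescopes to a series bounded by the stability condition of \cite{ZR}.
\item One identity handles the estimation error under the null and under all alternatives. Applying it to the square root of the statistic gives an error of order $\eta$ in place of $\eta^{1/2}$.
\end{itemize}

\subsection{Related Work}
Tests for Gaussian auto-regressions were given by Neykov et al.\ \cite{NNLL}. After \cite{ZR}, Zhu and Liu \cite{ZL} proved asymptotic normality of the de-biased Lasso for Gaussian noise, and Liu and Zhang \cite{LZ} studied simultaneous inference with a de-biased $M$-estimator for non-Gaussian noise. We know of no proof of the bounds of \cite{ZR} other than the original one.

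The techniques we use are classical, and our contribution is to show that they suffice here. The closest work to our Gaussian approximation is that of Jan \cite{Jan} and of Dedecker and Rio \cite{DR}. Jan obtained the rate $T^{-1/4}$ for scalar stationary martingale differences under a summability condition on the conditional variances; see \cite[Section 2.1]{DR}. The device of telescoping the second derivative in Lindeberg's method appears in \cite[Lemma 2.2]{DR}. Lemma \ref{CLT} below is a vector version of this argument. It uses the remaining Gaussian steps for smoothing, as in Bolthausen \cite{Bol}, and is stated with enlarged sets, as in Yurinskii \cite{Yur}. Bounds for general vector martingales can be found in \cite{CMU,WLKR}.

Splitting a dependent sum into independent subsums goes back at least to Hoeffding \cite{Hoe}. Expanding products of linear processes by lag is also standard; see Phillips and Solo \cite{PS} and, in high dimensions, Mendes and Lopes \cite{ML}. Our decomposition of the estimated score is a rearrangement of those in \cite{NL,ZR}. All of these references are for credit: no result from them is used in the proofs.

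\subsection{Organization of the Paper}
Section \ref{setup} recalls the model and the statistic, and Section \ref{theory} states the theorems. Section \ref{proofs} derives the theorems from four lemmas, which are proved in Appendix \ref{app}.

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm of a vector or the Frobenius norm of a matrix, $\langle\cdot,\cdot\rangle$ for the corresponding inner product, and $\|\cdot\|_2$ for the operator norm. The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are entrywise. For the matrices in Assumptions \ref{Aw} and \ref{AU}, which have at most $d$ columns, they agree with the induced norms up to a factor $d$. For a random variable, vector or matrix, $\|Y\|_{L^q}=(\E|Y|^q)^{1/q}$.

The vector $G\sim\mathcal N(0,I_d)$ is independent of the data. The distribution function of $|G+\mu|^2$ is $F_{d,|\mu|^2}$, and $F_d=F_{d,0}$. Positive constants $C,c,c_0$ depend only on $p,d,\beta,\tau$ and the constants in the assumptions, unless stated otherwise. The values of $C$ and $c$ may change from line to line. Numbered statements of \cite{ZR} refer to its arXiv version.

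\section{Problem Setup}\label{setup}

The setting is that of \cite{ZR}. The noise entries $\epsilon_{t,i}$, for $t\in\mathbb Z$ and $1\le i\le M$, are i.i.d.\ with mean zero, variance one and sub-Gaussian scale factor $\tau$, meaning that $\E e^{\theta\epsilon_{t,i}}\le e^{\tau^2\theta^2/2}$ for all real $\theta$. With $A^*=(A(1),\dots,A(p))$ and $\cX_t=(X_t^\top,\dots,X_{t-p+1}^\top)^\top$, model \eqref{model} becomes $X_{t+1}=A^*\cX_t+\epsilon_t$. We observe $X_{1-p},\dots,X_T$.

Let $A_m^*\in\R^{pM}$ be the $m$th row of $A^*$. For $1\le m\le k$, a set $D_m$ of $d_m\ge1$ entries of this row is tested. The tested entries form a vector $\widetilde A_D$ of fixed length $d=\sum_m d_m$.

\subsection{Stationary distribution}
The polynomial $\mathcal A(z)=I-\sum_{j=1}^pA(j)z^j$ is assumed invertible for $|z|\le1$. Write $\mathcal A(z)^{-1}=\sum_{j\ge0}\Psi_jz^j$, so that $\Psi_0=I$. The data come from the stationary solution
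\[
X_t=\sum_{j\ge0}\Psi_j\epsilon_{t-1-j}.
\]
We put $\Upsilon=\E\cX_t\cX_t^\top$ and $H=\frac1T\sum_t\cX_t\cX_t^\top$. Here and below, $\sum_t$ runs over $0\le t\le T-1$.

\subsection{Decorrelated Score Function}
Regress the tested coordinates of $\cX_t$ on the others, and let
\[
w_m^*=(\Upsilon_{D_m^c,D_m^c})^{-1}\Upsilon_{D_m^c,D_m},\qquad
R_{t,m}=\cX_{t,D_m}-w_m^{*\top}\cX_{t,D_m^c},\qquad
\Um=\E R_{t,m}R_{t,m}^\top .
\]
Lemma \ref{Lin} shows that $\Upsilon$ and $\Um$ are positive definite. By construction,
\begin{equation}\label{orth}
\E R_{t,m}\cX_{t,D_m^c}^\top=0,\qquad \E R_{t,m}\cX_{t,D_m}^\top=\Um,\qquad \Um\preceq\Upsilon_{D_m,D_m}.
\end{equation}
The normalized decorrelated score, with the opposite sign to that in \cite{ZR}, is
\[
V_T=\frac1{\sqrt T}\sum_t\xi_t,\qquad \xi_t=(\epsilon_{t,m}Z_{t,m})_{m\le k}\in\R^d,\qquad Z_{t,m}=(\Um)^{-1/2}R_{t,m}.
\]

\subsection{Test Statistic}
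Given estimators $\widehat A_m$, $\hat w_m$ and $\widehat{\Um}$, define
\begin{align*}
\widehat S_m&=-\frac1T\sum_t\big(X_{t+1,m}-(\widehat A_m)_{D_m^c}^\top\cX_{t,D_m^c}\big)\big(\cX_{t,D_m}-\hat w_m^\top\cX_{t,D_m^c}\big),\\
\hU&=T\sum_{m=1}^k\widehat S_m^\top\big(\widehat{\Um}\big)^{-1}\widehat S_m .
\end{align*}
Let $\rho_m$ and $s_m$ be the numbers of nonzero entries of $A_m^*$ and $w_m^*$.

\section{Theoretical guarantee}\label{theory}

Let $\Omega$ be the set of $A^*$ for which $\max_m\rho_m\le\rho$, $\max_ms_m\le s$ and
\begin{equation}\label{stab}
\sum_{i\ge0}\Big(\sum_{j\ge i}\|\Psi_j\|_2^2\Big)^{1/2}\le\beta .
\end{equation}
The null and alternative parameter sets are
\[
\Omega_0=\{A^*\in\Omega:\widetilde A_D=0\},\qquad \Omega_1=\{A^*\in\Omega:\widetilde A_D=T^{-\phi}\Delta\},
\]
where $\phi>0$ and the nonzero vector $\Delta=(\Delta_m)_{m\le k}\in\R^d$ are fixed. Throughout,
\[
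\lambda=\sqrt{\frac{\log M}T},\qquad \eta=\frac{(s\vee\rho)\log M}{\sqrt T}.
\]
The next three assumptions are those of \cite{ZR}. For every $A^*$ in the parameter set under consideration, each is required to hold for all $m\le k$ with probability at least $1-CM^{-c}$.

\begin{Assumption}[Estimation Error for $A_m^*$]\label{AA}
The error $h=\widehat A_m-A_m^*$ satisfies $\|h\|_1\le C\rho_m\lambda$, $|h|\le C\sqrt{\rho_m}\,\lambda$ and $h^\top Hh\le C\rho_m\lambda^2$.
\end{Assumption}

\begin{Assumption}[Estimation Error for $w_m^*$]\label{Aw}
The error $v=\hat w_m-w_m^*$ satisfies $\|v\|_1\le Cs_m\lambda$ and $\operatorname{tr}(v^\top H_{D_m^c,D_m^c}v)\le Cs_m\lambda^2$.
\end{Assumption}

\begin{Assumption}[Estimation Error for $\Um$]\label{AU}
$\big\|(\Um)^{1/2}\big(\widehat{\Um}\big)^{-1}(\Um)^{1/2}-I\big\|_\infty\le C\eta$.
\end{Assumption}

\subsection{Uniform convergence under null hypothesis}

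\begin{Theorem}\label{Null}
Under Assumptions \ref{AA}--\ref{AU},
\[
\sup_{x\in\R,\,A^*\in\Omega_0}\big|\PP(\hU\le x)-F_d(x)\big|\le C\big(T^{-1/4}+\eta+M^{-c}\big).
\]
\end{Theorem}

Theorem 3.1 of \cite{ZR} assumes in addition that $\eta=o(1)$ and $T$ is large, and gives the bound $C(T^{-1/8}+\eta^{1/2}+M^{-c})$. It follows from Theorem \ref{Null}, because $\eta\le\eta^{1/2}$ when $\eta\le1$.

\begin{Remark}
The argument in \cite{ZR} appeals to boundedness of the $\chi_d^2$ density, which fails for $d=1$. We work with the density of $|G|$, which is bounded for every $d$.
\end{Remark}

\subsection{Uniform convergence under alternative hypothesis}
Let $\widetilde\Delta=\big((\Um)^{1/2}\Delta_m\big)_{m\le k}$.

\begin{Theorem}\label{Alt}
Under Assumptions \ref{AA}--\ref{AU}, the following bounds hold, with $C$ and $c$ also depending on $\Delta$.
\begin{itemize}
\item[(1)] If $\phi=\frac12$, then
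\[
\sup_{x\in\R,\,A^*\in\Omega_1}\big|\PP(\hU\le x)-F_{d,|\widetilde\Delta|^2}(x)\big|\le C\big(T^{-1/4}+\eta+M^{-c}\big).
\]
\item[(2)] If $\phi<\frac12$ and $\eta\le c_0$, then for $x\ge0$,
\[
\sup_{A^*\in\Omega_1}\PP(\hU\le x)\le C\big(T^{-1/2}+M^{-c}+\exp\{\sqrt x-cT^{1/2-\phi}\}\big).
\]
\item[(3)] If $\phi>\frac12$, then
\[
\sup_{x\in\R,\,A^*\in\Omega_1}\big|\PP(\hU\le x)-F_d(x)\big|\le C\big(T^{-1/4}+\eta+M^{-c}+T^{1/2-\phi}\big).
\]
\end{itemize}
\end{Theorem}

These bounds imply the three parts of Theorem 3.2 of \cite{ZR}. The condition $\eta\le c_0$ holds for large $T$ under the hypothesis $\eta=o(1)$ made there, and in part (3) we have $T^{1/2-\phi}\le T^{(1-2\phi)/3}$.

\begin{Remark}
As in \cite{ZR}, both theorems apply to any estimators satisfying the three assumptions. That the Lasso and the Dantzig selector satisfy them is a separate result \cite[Section 3.3]{ZR}, which is neither used nor reproved here.
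\end{Remark}

\section{Proof Overview}\label{proofs}

\subsection{Key Lemmas}
A \emph{linear process} is a scalar process $Y_t=\sum_{j\ge0}b_j^\top\epsilon_{t-j}$ with deterministic coefficients $b_j\in\R^M$ for which the norm
\[
\|Y\|_*=\sum_{i\ge0}\Big(\sum_{j\ge i}|b_j|^2\Big)^{1/2}
\]
is finite. This norm is modeled on \eqref{stab}, and it dominates $\sum_j|b_j|$. A coordinate of the noise has norm one. The first lemma shows that the other processes we need have bounded norm.

\begin{Lemma}[Linear Structure]\label{Lin}
For $A^*\in\Omega$, the eigenvalues of $\Upsilon$ and $\Um$ lie in $[c,C]$. Every coordinate of $\cX_t$, $R_{t,m}$ and $Z_{t,m}$ is a linear process of norm at most $C$.
\end{Lemma}

The next two lemmas contain all the probabilistic work.

\begin{Lemma}[Deviation Bound]\label{Dev}
Let $Y,Y'$ be linear processes and $1\le q\le T$. With probability at least $1-e^{-q}$,
\[
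\Big|\frac1T\sum_t\big(Y_tY_t'-\E Y_tY_t'\big)\Big|\le C\|Y\|_*\|Y'\|_*\sqrt{q/T}.
\]
\end{Lemma}

\begin{Lemma}[Gaussian Approximation]\label{CLT}
For $A^*\in\Omega$, every Borel set $B\subset\R^d$ and every $\delta>0$,
\[
\PP(V_T\in B)\le\PP(G\in B^\delta)+\frac C{\delta\sqrt T},\qquad\text{where } B^\delta=\{z:\operatorname{dist}(z,B)\le\delta\}.
\]
\end{Lemma}

The last lemma compares the statistic with the score. It is stated in terms of the shift
\[
\mu=\big(\sqrt T\,(\Um)^{1/2}(A_m^*)_{D_m}\big)_{m\le k},
\]
which equals $0$ on $\Omega_0$ and $T^{1/2-\phi}\widetilde\Delta$ on $\Omega_1$.

\begin{Lemma}[Estimation Error]\label{Est}
Let Assumptions \ref{AA}--\ref{AU} hold at $A^*\in\Omega$, and suppose that $M\ge3$ and $\eta\le c_0$. There is an event $\cE$ with $\PP(\cE^c)\le CM^{-c}$ on which $\hU\ge0$ and
\[
\Big|\hU^{1/2}-|V_T+\mu|\Big|\le C\eta\big(1+|\mu|+|V_T+\mu|\big).
\]
\end{Lemma}

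Both theorems are trivial when $M\le2$, so we assume $M\ge3$ from now on.

\subsection{Proof of Theorem \ref{Null}}
\begin{proof}
We show that whenever $|\mu|\le K$,
\begin{equation}\label{main}
\sup_x\big|\PP(\hU\le x)-F_{d,|\mu|^2}(x)\big|\le C\big(T^{-1/4}+\eta+M^{-c}\big),
\end{equation}
with $C$ also depending on $K$. The theorem is the case $\mu=0$. We may assume that $\eta$ is smaller than any given constant, since otherwise \eqref{main} is trivial.

Let $N=1+|V_T+\mu|$, and let $\Phi$ be the distribution function of $1+|G+\mu|$. In polar coordinates, the density of $|G+\mu|$ at $z>0$ is at most $Cz^{d-1}e^{-(z-|\mu|)^2/2}$. Hence
\begin{equation}\label{dens}
\Phi'(y)\le C/(1\vee y).
\end{equation}
Apply Lemma \ref{CLT} with $\delta=T^{-1/4}$ to the set $\{z:1+|z+\mu|\le y\}$ and to its complement. This places $\PP(N\le y)$ between $\Phi(y-\delta)-CT^{-1/4}$ and $\Phi(y+\delta)+CT^{-1/4}$. By \eqref{dens},
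\begin{equation}\label{kol}
\sup_y|\PP(N\le y)-\Phi(y)|\le CT^{-1/4}.
\end{equation}

By Lemma \ref{Est}, on $\cE$ we have $(1-\kappa)N\le1+\hU^{1/2}\le(1+\kappa)N$, where $\kappa=C\eta\le\frac12$. For $x\ge0$ and $y=1+\sqrt x$, it follows that
\[
\PP\Big(N\le\frac y{1+\kappa}\Big)-\PP(\cE^c)\le\PP(\hU\le x)\le\PP\Big(N\le\frac y{1-\kappa}\Big)+\PP(\cE^c).
\]
By \eqref{dens}, the values $\Phi(y/(1\pm\kappa))$ are within $C\kappa$ of $\Phi(y)=F_{d,|\mu|^2}(x)$. Together with \eqref{kol}, this proves \eqref{main} for $x\ge0$. For $x<0$, we have $F_{d,|\mu|^2}(x)=0$ and $\PP(\hU\le x)\le\PP(\cE^c)$.
\end{proof}

\subsection{Proof of Theorem \ref{Alt}}
\begin{proof}
Lemma \ref{Lin} gives $cT^{1/2-\phi}\le|\mu|\le CT^{1/2-\phi}$ on $\Omega_1$.

(1) Here $\mu=\widetilde\Delta$ is bounded, and the claim is \eqref{main}.

(2) Choose $c_0$ so that $C\eta\le\frac14$ in Lemma \ref{Est}. On $\cE$,
\[
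\hU^{1/2}\ge\tfrac34|V_T+\mu|-\tfrac14(1+|\mu|)\ge\tfrac12|\mu|-|V_T|-1 .
\]
Put $y=\frac12|\mu|-1-\sqrt x$. By Lemma \ref{CLT} with $\delta=1$,
\[
\PP(\hU\le x)\le\PP(\cE^c)+\PP(|V_T|\ge y)\le CM^{-c}+CT^{-1/2}+\PP(|G|\ge y-1).
\]
The last probability is at most $e^{1-y}\,\E e^{|G|}\le Ce^{\sqrt x-|\mu|/2}$.

(3) The variables $|G+\mu|$ and $|G|$ differ by at most $|\mu|$, and $|G|$ has a bounded density. Thus $\sup_x|F_{d,|\mu|^2}(x)-F_d(x)|\le C|\mu|$, and the claim follows from \eqref{main}.
\end{proof}

\section{Conclusion}
The guarantees of Zheng and Raskutti for the decorrelated score test follow, with better rates, from Bernstein's argument for independent sums and Lindeberg's replacement method. Lemma \ref{Dev} does not recover their inequality for quadratic forms of large rank, but the theorems do not need it. We have not tried to optimize the term $T^{-1/4}$.

\appendix
\section{Proof of Lemmas in Section \ref{proofs}}\label{app}

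We first record two moment bounds. Since $|x|^q\le q^qe^{|x|}$, every random variable $S$ satisfies
\begin{equation}\label{mom}
\|S\|_{L^q}\le\frac q\theta\big(\E e^{\theta S}+\E e^{-\theta S}\big)^{1/q},\qquad q\ge1,\ \theta>0.
\end{equation}
By independence and Fatou's lemma, a sum $\sum_jb_j^\top\epsilon_{t-j}$ is sub-Gaussian with scale factor $\sigma=\tau(\sum_j|b_j|^2)^{1/2}$. Taking $\theta=\sqrt q/\sigma$ in \eqref{mom} gives
\begin{equation}\label{subg}
\Big\|\sum_jb_j^\top\epsilon_{t-j}\Big\|_{L^q}\le C\sqrt q\,\Big(\sum_j|b_j|^2\Big)^{1/2},\qquad q\ge1.
\end{equation}

\begin{proof}[Proof of Lemma \ref{Lin}]
Split $u\in\R^{pM}$ into blocks $u_0,\dots,u_{p-1}\in\R^M$, so that $u^\top\cX_t=\sum_lu_l^\top X_{t-l}$. The coefficients of $u_l^\top X_{t-l}$ are $(\Psi_j^\top u_l)_{j\ge0}$ preceded by $l+1$ zeros. By \eqref{stab}, this process has norm at most $(l+2)\beta|u_l|$. Therefore
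\begin{equation}\label{upper}
\gamma:=(u^\top\Upsilon u)^{1/2}\le\|u^\top\cX\|_*\le C|u| .
\end{equation}
For $j<p$, the coefficient of $\epsilon_{t-1-j}$ in $u^\top\cX_t$ is $u_j+\sum_{l<j}\Psi_{j-l}^\top u_l$. Its length is at most $\gamma$, because the squared lengths of all the coefficients add up to $\gamma^2$. Thus $|u_j|\le\gamma+\beta\sum_{l<j}|u_l|$, and induction gives $|u_j|\le(1+\beta)^j\gamma$. Hence $|u|\le C\gamma$, which proves the claims about $\Upsilon$ and $\cX_t$.

For $y\in\R^{d_m}$, we have $y^\top R_{t,m}=u^\top\cX_t$ for a vector $u$ with $u_{D_m}=y$. By \eqref{orth},
\[
c|y|^2\le c|u|^2\le u^\top\Upsilon u=y^\top\Um y\le y^\top\Upsilon_{D_m,D_m}y\le C|y|^2 .
\]
This bounds the eigenvalues of $\Um$ and shows that $|u|\le C|y|$. The claims about $R_{t,m}$ and $Z_{t,m}$ now follow from \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Dev}]
Expand $Y_tY_t'=\sum_{i,j}(b_i^\top\epsilon_{t-i})(b_j'^\top\epsilon_{t-j})$. We have $\sum_{i,j}|b_i||b_j'|\le\|Y\|_*\|Y'\|_*$, so by \eqref{subg} the series converges absolutely in $L^q$. By the inequalities of Minkowski and Markov, it suffices to prove
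\begin{equation}\label{onelag}
\Big\|\sum_t\zeta_t\Big\|_{L^q}\le C\sqrt{qT},
\end{equation}
where $\zeta_t$ is the product $(b^\top\epsilon_{t-i})(b'^\top\epsilon_{t-j})$ minus its mean, for fixed lags $i,j$ and unit vectors $b,b'$.

If $i=j$, the $\zeta_t$ are independent. Otherwise put $\ell=|i-j|$, and divide the times into two classes by the parity of $\lfloor t/\ell\rfloor$. Two distinct times use a common noise vector only if they differ by $\ell$, and then they lie in different classes. So within each class the $\zeta_t$ are independent.

By \eqref{subg} and Cauchy--Schwarz, $\|\zeta_t\|_{L^n}\le Cn$ for all $n\ge1$. Since $\zeta_t$ is centered,
\[
\E e^{\theta\zeta_t}\le1+\sum_{n\ge2}\frac{(C|\theta|n)^n}{n!}\le e^{C'\theta^2}\qquad\text{for }|\theta|\le c .
\]
The sum $S$ over one class therefore satisfies $\E e^{\pm\theta S}\le e^{C'T\theta^2}$. Taking $\theta=c\sqrt{q/T}$ in \eqref{mom} gives $\|S\|_{L^q}\le C\sqrt{qT}$, and \eqref{onelag} follows.
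\end{proof}

\begin{proof}[Proof of Lemma \ref{CLT}]
We may assume $\delta\ge T^{-1/2}$, since otherwise the bound is trivial. Let $\cF_t=\sigma(\epsilon_j:j\le t)$. Each $Z_{t,m}$ is $\cF_{t-1}$-measurable, so $\E[\xi_t\mid\cF_{t-1}]=0$ and
\[
Q_t:=\E[\xi_t\xi_t^\top\mid\cF_{t-1}]=\operatorname{diag}\big(Z_{t,m}Z_{t,m}^\top\big)_{m\le k},\qquad\E Q_t=I .
\]
Lemma \ref{Lin} and \eqref{subg} give $\E|\xi_t|^3\le C$.

\smallskip
(1) \emph{Dependence of $Q_t$ on the past.} We claim that
\begin{equation}\label{forget}
\sum_{j<t}\big\|\E[Q_t-I\mid\cF_j]\big\|_{L^2}\le C .
\end{equation}
Each nonzero entry of $Q_t-I$ has the form $Y_tY_t'-\E Y_tY_t'$, where $Y,Y'$ are linear processes of norm at most $C$. Let $P=\sum_{i\ge t-j}b_i^\top\epsilon_{t-i}$ be the $\cF_j$-measurable part of $Y_t$, and define $P'$ likewise. The remaining parts are centered and independent of $\cF_j$, so the conditional expectation of the entry is $PP'-\E PP'$. By \eqref{subg}, its $L^2$ norm is at most
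\[
\|P\|_{L^4}\|P'\|_{L^4}\le C\Big(\sum_{i\ge t-j}|b_i|^2\Big)^{1/2}.
\]
The sum over $j$ is at most $C\|Y\|_*$, which proves \eqref{forget}.

\smallskip
(2) \emph{Smoothing.} Fix a smooth probability density $\varphi$ supported in the ball of radius $\frac12$. Let $f$ be the convolution of $\mathbf 1_{B^{\delta/2}}$ with $\delta^{-d}\varphi(\cdot/\delta)$, so that $\mathbf 1_B\le f\le\mathbf 1_{B^\delta}$. For $0\le t\le T$, put
\[
f_t(z)=\E f\big(z+\sqrt{1-t/T}\,G\big),
\]
and let $L_t$ be the largest supremum norm of a third partial derivative of $f_t$. The derivatives can be placed on either of the two kernels, so $L_t\le C\min\{\delta^{-3},(1-t/T)^{-3/2}\}$. Hence
\begin{equation}\label{third}
\sum_{t=1}^TL_t\le C\sum_{n\ge0}(\delta^2+n/T)^{-3/2}\le C\big(\delta^{-3}+2T/\delta\big)\le CT/\delta .
\end{equation}

\smallskip
(3) \emph{Replacement.} Let $W_t=T^{-1/2}\sum_{j=0}^{t-1}\xi_j$, so that $W_0=0$ and $W_T=V_T$. Since $f_t(z)=\E f_{t+1}(z+G/\sqrt T)$,
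\[
\E f(V_T)-\E f(G)=\sum_t\E\Big[f_{t+1}\big(W_t+\xi_t/\sqrt T\big)-f_{t+1}\big(W_t+G/\sqrt T\big)\Big].
\]
Expand to second order around $W_t$, which is $\cF_{t-1}$-measurable. The linear terms have mean zero, so the $t$th summand equals
\[
\frac1{2T}\,\E\big\langle\nabla^2f_{t+1}(W_t),\,Q_t-I\big\rangle+O\big(L_{t+1}T^{-3/2}\big).
\]
Now telescope the Hessian along the path:
\[
\nabla^2f_{t+1}(W_t)=\nabla^2f_{t+1}(0)+\sum_{j=0}^{t-1}\Lambda_j,\qquad\Lambda_j=\nabla^2f_{t+1}(W_{j+1})-\nabla^2f_{t+1}(W_j).
\]
The constant term contributes nothing, because $\E Q_t=I$. Each $\Lambda_j$ is $\cF_j$-measurable and satisfies $|\Lambda_j|\le CL_{t+1}|\xi_j|/\sqrt T$. By Cauchy--Schwarz and \eqref{forget},
\[
\big|\E\langle\nabla^2f_{t+1}(W_t),Q_t-I\rangle\big|\le\sum_{j=0}^{t-1}\|\Lambda_j\|_{L^2}\,\big\|\E[Q_t-I\mid\cF_j]\big\|_{L^2}\le\frac{CL_{t+1}}{\sqrt T}.
\]
Thus the $t$th summand is $O(L_{t+1}T^{-3/2})$, and \eqref{third} gives $|\E f(V_T)-\E f(G)|\le C/(\delta\sqrt T)$. The lemma follows because $\mathbf 1_B\le f\le\mathbf 1_{B^\delta}$.
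\end{proof}

\begin{proof}[Proof of Lemma \ref{Est}]
Fix $m$, and write $J=D_m$, $R_t=R_{t,m}$, $a=(A_m^*)_J$ and $h=\widehat A_m-A_m^*$. Extend $v=\hat w_m-w_m^*$ by zero rows on $J$, and define $g\in\R^{pM}$ by $g_J=a$ and $g_{J^c}=-h_{J^c}$. Put
\[
\Gamma_1=\frac1T\sum_t\cX_t\epsilon_{t,m},\qquad\Gamma_2=\frac1T\sum_t\big(R_t\cX_t^\top-\E R_t\cX_t^\top\big).
\]
By \eqref{orth}, $(\E R_t\cX_t^\top)g=\Um a$. This gives the identity
\begin{equation}\label{ident}
\begin{split}
-\widehat S_m&=\frac1T\sum_t(R_t-v^\top\cX_t)(\epsilon_{t,m}+\cX_t^\top g)\\
&=\frac1T\sum_tR_t\epsilon_{t,m}+\Um a+\big(\Gamma_2g-v^\top\Gamma_1-v^\top Hg\big).
\end{split}
\end{equation}

Let $r=s\vee\rho$. We may assume $r\ge1$.\footnote{If $r<1$, then $\rho_m=s_m=0$ and Assumptions \ref{AA} and \ref{Aw} force $g=0$ and $v=0$. The bracket in \eqref{ident} then vanishes, and \eqref{lin} holds with no further estimate.} For $c_0\le\frac12$, we then have $1\le2\log M\le T$. Each of the at most $CM$ entries of $\Gamma_1$, $\Gamma_2$ and $(H-\Upsilon)_{J,J}$ is a centered average of products of two linear processes of norm at most $C$. Lemma \ref{Dev} with $q=2\log M$ and a union bound show that, with probability at least $1-C/M$, all these entries are at most $C\lambda$ in absolute value, for all $m\le k$. Let $\cE$ be the intersection of this event with the events in the three assumptions.

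On $\cE$ we have $\|H_{J,J}\|_2\le C$. The vector $g+h$ is supported on $J$, where it equals $a+h_J$. Assumption \ref{AA} therefore gives
\[
\|g\|_1\le C(r\lambda+|a|),\qquad|H^{1/2}g|\le|H^{1/2}h|+C|a+h_J|\le C(\sqrt r\,\lambda+|a|).
\]
By Assumption \ref{Aw}, the bracket in \eqref{ident} has length at most
\[
C\lambda\|g\|_1+C\lambda\|v\|_1+|H^{1/2}v|\,|H^{1/2}g|\le C\big(r\lambda^2+\sqrt r\,\lambda|a|\big).
\]
Multiply \eqref{ident} by $\sqrt T(\Um)^{-1/2}$, and note that $\sqrt T\,r\lambda^2=\eta$, $\sqrt r\,\lambda\le\eta$ and $\sqrt T|a|\le C|\mu|$. The vector $\widehat V=\big(-\sqrt T(\Um)^{-1/2}\widehat S_m\big)_{m\le k}$ thus satisfies
\begin{equation}\label{lin}
|\widehat V-V_T-\mu|\le C\eta(1+|\mu|).
\end{equation}
Finally, Assumption \ref{AU} gives $\big|\hU-|\widehat V|^2\big|\le C\eta|\widehat V|^2$. For $c_0$ small, this implies $\hU\ge0$ and $\big|\hU^{1/2}-|\widehat V|\big|\le C\eta|\widehat V|$. Combining this with \eqref{lin} proves the lemma.
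\end{proof}

\end{document}
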